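\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\SvN}{S_{\rm vN}}

\begin{document}

\title{Exact inner structure of a many-body localization transition and saturation of the Harris criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diagonalization of short disordered Heisenberg chains suggests that the many-body localization transition splits in two. The entanglement entropy of the largest charge block loses its thermal value first, the particle-number distribution localizes later, and both fitted exponents are $\nu\approx2$. We give two rigorous results in the thermodynamic limit. First, for the Heisenberg chain with Gaussian fields, any nontrivial scaling form $L^\alpha f((h-h_c)L^{1/\nu})$ of either measure has $\nu\ge2$, whatever $\alpha$ is. The previous bound for an entropy was $\nu\ge2/(3-2\alpha)$. Second, we solve a U(1)-symmetric chain of Heisenberg segments joined by a hierarchy of exponentially decaying random interactions. Its two transitions are strictly separated. We determine both critical points, the entropy density of the intermediate phase, and the finite-size scaling functions. For box and Gaussian disorder, $\nu=2$ exactly at both transitions, so the first result is sharp. For quasiperiodic fields, both transitions have width $O(L^{-1}\log^2L)$. No assumption on level statistics or thermalization is used. Whether the transitions also separate in the nearest-neighbor chain remains open.
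\end{abstract}

\maketitle

\section{Introduction}

Strong disorder can prevent an interacting quantum chain from thermalizing \cite{BAA,PalHuse}. The transition into this many-body localized (MBL) phase is poorly understood. Exact diagonalization usually gives a finite-size exponent $\nu\approx1$ \cite{Kjall,Luitz}, below the bound $\nu\ge2$ of Harris and of Chayes, Chayes, Fisher and Spencer \cite{Harris,CCFS,CLO}.

Chen, Chen and Wang \cite{CCW} proposed that two transitions had been fitted as one. Using the U(1) decomposition of the half-chain entanglement \cite{Lukin}, they studied the entropy of the largest charge block and the deviation of the number distribution from its thermal form. They found two critical points, $h_c\approx2.6$ and $3.5$, each with $\nu\approx2$. The evidence consists of data collapses for at most $20$ spins. Apparent critical points drift strongly at such sizes \cite{Suntajs,Morningstar}, so these data cannot decide whether the structure survives as $L\to\infty$.

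Rigorous work does not decide it either. Localization has been proved at strong disorder under a level-attraction hypothesis \cite{Imbrie,DHH,Borgnia}, without it for heavy-tailed weak links \cite{Borgnia}, and in the quantum sun model at weak coupling \cite{Sun}. These results do not reach a critical point. An asymptotically solvable chain with a many-body mobility edge was constructed in Ref.~\cite{Tu}. The general constraint on scaling of disorder averages, due to Chandran, Laumann and Oganesyan \cite{CLO}, is weaker than the Harris bound for entropy collapses with a subextensive prefactor, which the ansatz of Ref.~\cite{CCW} allows.

Here we remove that loss, and we prove the two-transition structure with exact exponents in a hierarchical version of the Heisenberg chain. Table~\ref{tab} shows its phase diagram. Section~\ref{model} defines the models and measures. Section~\ref{harris} proves the Harris bound. Section~\ref{sep} presents the exact solution and compares it with earlier work, and Sec.~\ref{concl} concludes. Appendices~\ref{appA}--\ref{appE} prove the central estimate, Theorem~\ref{fixed}.

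\begin{table}[h]
\caption{Phases of the hierarchical chain as $L\to\infty$. The function $\gamma$ is defined in Eq.~(\ref{gamma}).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $h<h_c^{(1)}$ & $h_c^{(1)}<h<h_c^{(2)}$ & $h>h_c^{(2)}$\\ \hline
Largest-block entropy divided by $L/2$ & $1$ & $2[1-\gamma(h)]$ & $0$\\
Number-distribution deviation & $0$ & $0$ & $2$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Models and entropy decomposition}\label{model}

The nearest-neighbor chain is
\begin{equation}
H_{XXZ}=\sum_{i=1}^{L-1}\left(S_i^xS_{i+1}^x+S_i^yS_{i+1}^y+J_zS_i^zS_{i+1}^z\right)+\sum_{i=1}^Lh_iS_i^z,\qquad h_i=h\omega_i,\quad h>0 .
\label{xxz}
\end{equation}
We treat the three kinds of field used in Ref.~\cite{CCW}. The $\omega_i$ are independent and uniform on $[-1,1]$ (box), independent standard normal (Gaussian), or equal to $\cos(2\pi\sqrt2\,i+\phi)$ with uniform $\phi$ (quasiperiodic). Throughout, $\log$ is to base $2$ and $x_+=\max(x,0)$.

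Let $N_I$ count the up spins in an interval $I$, and let $A,B$ be the two halves of the chain. We take $L$ divisible by $4$ and work at half filling, with dimension $D=\binom L{L/2}$. For an eigenstate, $p_n$ is the weight of its component with $N_A=n$, and $\SvN^n$ is the entanglement entropy of that component after normalization (zero if $p_n=0$). The half-chain entropy is $\SvN=\sum_np_n(\SvN^n-\log p_n)$. The largest charge block is the central one, $n_*=L/4$. The two measures of Ref.~\cite{CCW} are
\begin{equation}
|d(p_n)|=\Big\{\sum_n|p_n-p_n^{\rm ideal}|\Big\}_{\rm av},\qquad
S^*=\{\SvN^{n_*}\}_{\rm av},\qquad p_n^{\rm ideal}=\frac1D\binom{L/2}{n}^2 .
\end{equation}
The average is over samples and over all $D$ eigenstates. In $S^*$, each eigenstate has the same weight, however small its $p_{n_*}$.

To define the hierarchical chain, fix any even $\ell_0$ and let $L/\ell_0$ be a power of two. Bisect the chain repeatedly down to \emph{cells} of length $\ell_0$. Every interval that occurs, including the whole chain, is a \emph{segment}. For a segment $I$ of length $\ell$, set
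\begin{equation}
\tilde H_I=H_I^0+g_IW_I,\qquad H_I=u_I\tilde H_I+\mu_IN_I,\qquad
g_I=\prod_{i\in I}t(h_i),\qquad t(x)=(1+x^2)^{-1/2}.
\label{hier}
\end{equation}
For a cell, $H_I^0$ is the Hamiltonian (\ref{xxz}) on $I$. Otherwise $H_I^0=H_{I'}+H_{I''}$, where $I',I''$ are the halves of $I$. The operator $W_I$ conserves $N_I$. In each \emph{sector} of fixed $N_I$ it is an independent matrix from the Gaussian unitary ensemble (GUE), with entries of variance $2^{-\ell}$. The numbers $u_I-1$ and $\mu_I$ are uniform on $[-1/\ell,1/\ell]$. All $W_I,u_I,\mu_I$ are independent of each other and of the fields.

The factor $t(h_i)$ is the band-center transmission amplitude of a single field $h_i$ in the $XX$ chain. The product $g_I$ thus models the typical amplitude for crossing a row of scatterers \cite{ATAF}. Since $\|W_I\|=O(1)$, the interactions decay exponentially with their range. The weak modulations $u_I,\mu_I$ remove accidental relations between the spectra of different segments.

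\section{Harris criterion for the two measures}\label{harris}

\begin{theorem}\label{bound}
Let the fields be Gaussian. Let $F_L$ be a function of them with $0\le F_L\le L^C$, and put $Q_L(h)=\E F_L$. Suppose that for some real $\alpha$, some $\nu>0$ and some $h_c(L)\ge c>0$,
\begin{equation}
L^{-\alpha}Q_L\big(h_c(L)+xL^{-1/\nu}\big)\longrightarrow f(x),
\end{equation}
where $f$ is finite and not constant. Then $\nu\ge2$.
\end{theorem}

This covers $|d(p_n)|$, $S^*$ and the deficit $L/2-S^*$, both in the nearest-neighbor chain (\ref{xxz}) and in the chain (\ref{hier}). For an entropy, the mean theorem of Ref.~\cite{CLO} gives $\nu\ge2/(3-2\alpha)$. We replace its Cauchy--Schwarz step by H\"older's inequality with a growing exponent, a device familiar from dimension-free Harnack inequalities \cite{Wang}.

\begin{proof}
Let $\mathcal R$ be the likelihood ratio of the fields at $h'$ relative to $h$, and put $\epsilon=h^2/h'^2-1$. For $q>1$ with $q|\epsilon|\le1/2$, Gaussian integration gives
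\[
\E_h\mathcal R^q=\left[\frac{(1+\epsilon)^q}{1+q\epsilon}\right]^{L/2}\le e^{Lq^2\epsilon^2/2}.
\]
H\"older's inequality for $Q_L(h')=\E_h[\mathcal RF_L]$ then yields
\begin{equation}
L^{-\alpha}Q_L(h')\le e^{Lq\epsilon^2/2}\,L^{(C-\alpha)/q}\left[L^{-\alpha}Q_L(h)\right]^{1-1/q}.
\end{equation}
Let $h,h'$ correspond to $x,x'$, so that $\epsilon=O(L^{-1/\nu})$, and take $q=\log^2L$. If $\nu<2$, both prefactors tend to $1$. Then $f(x')\le f(x)$ for all $x,x'$, and $f$ is constant.
\end{proof}

\section{Separation of the two transitions}\label{sep}

From now on we consider the chain (\ref{hier}). The coupling $g$ between its halves broadens a level by about $g^2$, while the level spacing is about $2^{-L}$. Their ratio is the dimensionless conductance
\begin{equation}
G=2^Lg^2=2^{L-X},\qquad X=\sum_{i=1}^L\log(1+h_i^2).
\end{equation}
Call a field configuration \emph{admissible} if
\begin{equation}
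\max_i|h_i|\le\log L,\qquad \Big|\sum_{i\in A}h_i\Big|,\ \Big|\sum_{i\in B}h_i\Big|\le L^{3/4},\qquad g_I\le2^{-\log^4L}\ \text{ whenever }|I|\ge\log^5L .
\label{adm}
\end{equation}

\begin{theorem}\label{fixed}
There are $C<\infty$ and $\epsilon_L\to0$, depending only on $\ell_0$ and $J_z$, with the following property. Fix any admissible fields, and average only over $W_I,u_I,\mu_I$ and the eigenstates. Then
\begin{equation}
\big|S^*-\min\{L/2,\,(L-X)_+\}\big|\le C\log^2L ,
\label{ent}
\end{equation}
and the same holds for $\{\SvN\}_{\rm av}$. Moreover,
\begin{equation}
|d(p_n)|\le\epsilon_L\ \text{ if }X\le L-C\log^2L,\qquad
|d(p_n)|\ge2-\epsilon_L\ \text{ if }X\ge L+C\log^2L .
\label{num}
\end{equation}
\end{theorem}

The proof is in the Appendices, and the picture behind it is as follows. For $G\gg1$, an eigenstate superposes about $G$ products of eigenstates of $A$ and $B$. There are only $O(L)$ values of $n$, so a subexponential number of products suffices to thermalize $p_n$. Saturating the entanglement takes about $2^{L/2}$ products. The two measures therefore change at $\log G\approx0$ and $\log G\approx L/2$. For random fields, the error $\log^2L$ is far below the $\sqrt L$ fluctuations of $X$, so Theorem~\ref{fixed} also resolves both critical windows.

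Define
\begin{equation}
\gamma(h)=\E\log(1+h^2\omega_1^2),\qquad s(h)^2={\rm Var}\,\log(1+h^2\omega_1^2).
\label{gamma}
\end{equation}
The function $\gamma$ increases from $0$ to $\infty$, with $\gamma'>0$. Hence there are unique $h_c^{(1)}<h_c^{(2)}$ with
\begin{equation}
\gamma(h_c^{(1)})=\tfrac12,\qquad\gamma(h_c^{(2)})=1 .
\end{equation}
Let $\Phi$ be the standard normal distribution function, and let $\Psi(z)=z\Phi(z)+\Phi'(z)$.

\begin{theorem}\label{main}
(i) For box, Gaussian and quasiperiodic fields, $2S^*/L$ and $|d(p_n)|$ converge to the values in Table~\ref{tab}. For $h>h_c^{(2)}$, the entanglement across any bond, averaged over samples and all $2^L$ eigenstates, is bounded uniformly in the bond and in $L$.

(ii) For box and Gaussian fields, put $s_j=s(h_c^{(j)})$ and $c_j=\gamma'(h_c^{(j)})/s_j$. For every real $x$,
\begin{align}
L^{-1/2}(L/2-S^*)&\to s_1\Psi(c_1x) &&\text{at }h=h_c^{(1)}+xL^{-1/2},\\
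L^{-1/2}S^*&\to s_2\Psi(-c_2x) &&\text{at }h=h_c^{(2)}+xL^{-1/2},\\
|d(p_n)|&\to2\Phi(c_2x) &&\text{at }h=h_c^{(2)}+xL^{-1/2}.
\end{align}
Thus both transitions have $\nu=2$ exactly.

(iii) For quasiperiodic fields, locally uniformly in $h>0$,
\begin{equation}
S^*=L\min\{1/2,[1-\gamma(h)]_+\}+O(\log^2L),
\end{equation}
and $|d(p_n)|$ passes from $o(1)$ to $2-o(1)$ within $|h-h_c^{(2)}|=O(L^{-1}\log^2L)$.
\end{theorem}

\begin{proof}
For independent fields, Chernoff bounds show that (\ref{adm}) fails with probability $O(L^{-2})$, locally uniformly in $h>0$. Inadmissible fields therefore do not contribute. Table~\ref{tab} follows from Theorem~\ref{fixed} and the law of large numbers.

At $h=h_c^{(j)}+xL^{-1/2}$, the central limit theorem gives
\[
L^{-1/2}\big[X-L\gamma(h_c^{(j)})\big]\Rightarrow s_j(c_jx+Y),
\]
with $Y$ standard normal. The second moments stay bounded, so means of positive parts converge too. Part (ii) follows from
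\[
\min\{L/2,(L-X)_+\}=L/2-(X-L/2)_++(X-L)_+
\]
and $\E(z+Y)_+=\Psi(z)$.

For quasiperiodic fields, the functions $\cos\theta$ and $\log(1+h^2\cos^2\theta)$ are analytic, and $|e^{2\pi\ii k\sqrt2}-1|\ge c/|k|$ for $k\neq0$. Summing their Fourier series along any interval gives its length times the mean, plus $O(1)$ uniformly in $\phi$. Hence the fields are admissible for large $L$, and $X=L\gamma+O(1)$. This gives (iii) and the table. The area law is proved at the end of Appendix~\ref{appD}.
\end{proof}

For box fields, $\gamma\ln2=\ln(1+h^2)-2+2h^{-1}\arctan h$, so $h_c^{(1)}\approx1.19$ and $h_c^{(2)}\approx1.95$. For quasiperiodic fields, $\gamma=2\log[(1+\sqrt{1+h^2})/2]$, so
\begin{equation}
h_c^{(1)}=2\sqrt{2^{1/2}-2^{1/4}},\qquad h_c^{(2)}=2\sqrt{2-2^{1/2}} .
\end{equation}
The entropy collapses in (ii) have $\alpha=1/2$. At this value Ref.~\cite{CLO} guarantees only $\nu\ge1$, whereas Theorem~\ref{bound} is attained.

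Reference~\cite{CLO} notes that its constant diverges for box disorder. A variant of our model shows that the bound itself can then fail. Choose $0<x_0<h_c^{(2)}$, and redefine $t$ to vanish outside $[-x_0,x_0]$. At $h=x_0+x/L$, all fields lie in that interval with probability tending to $e^{-x_+/x_0}$. They are then independent and uniform on it, and $|d(p_n)|\to0$ by Theorem~\ref{main}. Otherwise $g=0$, and the eigenstates have definite $N_A$. Hence $|d(p_n)|\to2(1-e^{-x_+/x_0})$, which is a scaling form with $\nu=1$. The box case of Theorem~\ref{main}(ii) is thus not forced by any general inequality.

The physical ingredients of the solution have clear precedents. Vosk, Huse and Altman \cite{VHA} estimate the entanglement of two coupled regions by the logarithm of a conductance. De Tomasi and Khaymovich \cite{DTK} showed that sparse random vectors reach the Page entropy at fractal dimension $1/2$, which is the mechanism at $h_c^{(1)}$. The condition $G\approx1$ is the resonance criterion of Refs.~\cite{Monthus,DH}. Each step of (\ref{hier}) is a Rosenzweig--Porter problem \cite{Kravtsov,vSW,Benigni}, as in the ultrametric ensemble \cite{FOR,vSW2}. Weakly coupled chaotic subsystems were treated by perturbation theory and extrapolation in Ref.~\cite{Tomsovic}, and with symmetry resolution in Ref.~\cite{Himmelsbach}. What we add is a proof for the exact eigenstates of an extensive chain, whose unperturbed levels are strongly correlated. It also controls exponentially small charge components, and it is accurate enough to give the scaling functions.

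The limits of the result should be kept in view. The product form of $g_I$ is an input of the model, and its fluctuations are the source of $\nu=2$. The central bond is also the weakest link of the hierarchy, which permits a subthermal entropy across it. We have not proved that the transitions of the homogeneous chain (\ref{xxz}) separate, and Theorem~\ref{bound} does not exclude Kosterlitz--Thouless scaling there \cite{GVS,Dumitrescu}. Finally, the total entropy of our model detects both transitions, whereas Ref.~\cite{CCW} associated it with the second.

\section{Conclusion}\label{concl}

The two-transition structure proposed in Ref.~\cite{CCW} occurs in the thermodynamic limit of the chain (\ref{hier}), in the proposed order and with $\nu=2$ for random fields. Its intermediate phase combines a thermal number distribution with a subthermal volume law of known coefficient. For the nearest-neighbor chain with Gaussian fields, no asymptotic power-law collapse of either measure can violate the Harris criterion.

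\appendix

\section{Conventions and one random-matrix step}\label{appA}

The fields are fixed and admissible, $L$ is large, and all estimates are uniform in the fields. Put $K=2^{\log^2L}$. An event is \emph{overwhelming} if, for every fixed $p$, it fails with probability at most $K^{-p}$ for large $L$. We write $Y\prec Y'$ if for every $p$ there is a $q$ such that $\PP(Y>K^qY')\le K^{-p}$ for large $L$. Probabilities include the uniform choice of a level when one is involved. By Markov's inequality, $\E Y\le K^Cy$ implies $Y\prec y$ for $Y\ge0$. Restricting from all levels to half filling multiplies probabilities by at most $2^L/D\le L+1$.

We use the standard bound $\PP(\|W_I\|>x)\le Ce^{-cx^2}$ \cite{Vershynin}. In particular, it is overwhelming that all $\|W_I\|\le\log^2L$, and the mean norms of $H_I^0$ and $\tilde H_I$ are at most $L^2$. Any product of the $u_I$ over nested segments lies in $[1/4,3]$. We also use the Fannes--Audenaert inequality \cite{Audenaert}: two states in dimension $M$ at trace distance $T$ have entropies differing by at most $T\log M$ plus the binary entropy of $T$.

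For a segment of length $\ell$, write
\begin{equation}
g=g_I,\qquad\delta=2^{-\ell},\qquad\sigma^2=g^2\delta,\qquad\Gamma=g^2=\sigma^2/\delta .
\end{equation}
Condition on $H^0=H_I^0$ and fix a sector. There $\tilde H={\rm diag}(E_i)+V$, where $V$ is GUE with $\E|V_{ij}|^2=\sigma^2$. Unless $I$ is a cell, the basis vectors are taken to be products of eigenstates of its halves, each of definite charge. Let $(\lambda_k,\psi_k)$ be the ordered eigenpairs of $\tilde H$, and let $w_{ki}=|\psi_k(i)|^2$. The $\psi_k$ are also the eigenvectors of $H_I$, and the matrix $w$ is doubly stochastic.

Let $\lambda_l^{(i)}$ be the eigenvalues after deleting row and column $i$. The Schur complement formula gives
\begin{equation}
R_i(z):=\sum_k\frac{w_{ki}}{\lambda_k-z}=\frac1{E_i+V_{ii}-z-\Sigma_i(z)},\qquad
\Sigma_i(z)=\sigma^2\sum_l\frac{\xi_{il}}{\lambda_l^{(i)}-z},\qquad
w_{ki}=\frac1{1+\Sigma_i'(\lambda_k)} .
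\label{schur}
\end{equation}
Given the minor, the $\xi_{il}$ are independent unit exponential variables, independent of $V_{ii}$. The interlacing $\lambda_l\le\lambda_l^{(i)}\le\lambda_{l+1}$ implies, for unimodal $f\ge0$,
\begin{equation}
\sum_lf(\lambda_l^{(i)})\le\sum_kf(\lambda_k)+\max f .
\label{inter}
\end{equation}

Let $\mathcal N_k(\eta)$ count the other eigenvalues of the sector within $\eta$ of $\lambda_k$. For $0<\eta\le y\le\infty$, we claim
\begin{equation}
\E\sum_{k:\,|\lambda_k-E_i|\le y}w_{ki}\,\mathcal N_k(\eta)\le\min\{1,\eta^2/\sigma^2\}\;\E\,\#\{l:|\lambda_l^{(i)}-E_i|\le2y\}.
\label{minami}
\end{equation}
This is a localized version of the spectral-averaging argument of Refs.~\cite{CGK,APSSS}. By interlacing, $\mathcal N_k(\eta)\le\#\{l:|\lambda_l^{(i)}-\lambda_k|\le\eta\}$. Fix the minor and $l$. By (\ref{schur}), averaging the measure with weights $w_{ki}$ at $\lambda_k$ over $V_{ii}$ gives the density $\varphi_\sigma(x-E_i+\Sigma_i(x))$, where $\varphi_\sigma$ is the centered normal density of width $\sigma$. Its argument is affine in $\xi_{il}$, with slope $\sigma^2/(\lambda_l^{(i)}-x)$. Averaging over $\xi_{il}$ therefore bounds the density by $|x-\lambda_l^{(i)}|/\sigma^2$. The mean weight within $\eta$ of $\lambda_l^{(i)}$ is thus at most $\min\{1,\eta^2/\sigma^2\}$. Only $l$ with $|\lambda_l^{(i)}-E_i|\le2y$ contribute, which proves (\ref{minami}).

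\section{Level statistics of the hierarchy}\label{appB}

Draw two of the $2^\ell$ levels of $\tilde H_I$ independently and uniformly. Let $P_I(\eta)$ be the probability that they have distinct labels, belong to the same sector, and lie within $\eta$. Define $P_I^0$ likewise for $H_I^0$.

\begin{lemma}\label{pairs}
For $\eta\ge4^{-L}$, every segment has $P_I(\eta)\le K^2\eta^{2/3}$. If $I$ is not a cell, the mean number of same-sector neighbors within $\eta$ of a level of $H_I^0$ is
\begin{equation}
P_I^0(\eta)/\delta\le K^4\max\{\eta/\delta,(\eta/\delta)^{2/3}\}.
\label{neigh}
\end{equation}
\end{lemma}

\begin{proof}
We propagate the bound $P_I(\eta)\le(\kappa\eta)^{2/3}$, with $\kappa\ge1$, up the hierarchy. For a cell, (\ref{minami}) with $y=\infty$ gives $P_I\le\min\{1,\eta^2/\sigma^2\}$. Since $1/\sigma\le L$ by (\ref{adm}), we may take $\kappa=L$.

\emph{Adding two spectra.} Suppose both halves of $I$ obey the bound. A pair of levels of $H_I^0$ consists of one pair from each half. There are three cases.

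If one of these pairs has unequal charges, averaging over the $\mu$ of that half bounds the contribution by $L\eta$. If one pair is a repeated level and the other lies in a single sector, the contribution is at most $2\delta^{1/2}(2\kappa\eta)^{2/3}$.

Otherwise, let $M$ be the larger of the two absolute level differences before multiplication by the $u$'s. Averaging over the corresponding $u$, as in Kaufman's projection argument \cite{Kaufman}, gives probability at most $\min\{1,L\eta/M\}$. By independence, this case occurs with $M\le x$ with probability at most $\min\{1,\kappa x\}^{4/3}$, for $x\ge\eta$. It therefore contributes at most
\[
L\eta\int_{L\eta}^\infty\min\{1,\kappa x\}^{4/3}\,\frac{dx}{x^2}\le4\kappa L\eta .
\]
Altogether,
\begin{equation}
P_I^0(\eta)\le5\kappa L\eta+4\delta^{1/2}(\kappa\eta)^{2/3}.
\label{sum}
\end{equation}

\emph{Adding the interaction.} Outside probability $\epsilon=Ce^{-cL^2}$ we have $\|V\|\le Lg$, so each ordered eigenvalue moves by at most $Lg$. For $\eta\ge Lg$, this gives
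\[
P_I(\eta)\le\min\{1,P_I^0(3\eta)+\epsilon\}\le(C\kappa L\eta)^{2/3}.
\]
For $4^{-L}\le\eta<Lg$, let $\Theta$ be the right side of (\ref{sum}) evaluated at $5Lg$. We show that
\begin{equation}
P_I(\eta)\le C\min\Big\{\Theta,\ \frac{\Theta\eta^2}{g^2\delta},\ \frac{\sqrt\Theta\,\eta}g\Big\}.
\label{three}
\end{equation}
The first bound follows from the same eigenvalue comparison.

For the second, $\sum_iw_{ki}(E_i-\lambda_k)^2\le\|V\|^2$. When $\|V\|\le Lg$, at least $3/4$ of the weight of $\psi_k$ thus lies within $y=2Lg$ of $\lambda_k$. On the same event, the count on the right of (\ref{minami}) is at most $\#\{j\ne i:|E_j-E_i|\le5Lg\}$. Summing over $i$ gives
\[
P_I(\eta')\le2\Theta\eta'^2/(g^2\delta)+\epsilon\qquad(0<\eta'\le Lg).
\]
For $\eta'\ge4^{-L}$ the term $\epsilon$ can be absorbed.

For the third, put $\eta_0=g\delta/\sqrt\Theta$. If $\eta\le\eta_0$, it follows from the second bound. Otherwise, divide the line into bins of width $\eta_0$, with occupation numbers $m_a$, and use $2m_am_b\le m_a^2+m_b^2$. The number of pairs within $\eta$ is at most $C\eta/\eta_0$ times the number within $\eta_0$, repeated levels included. Hence $P_I(\eta)\le C(\eta/\eta_0)[\delta+P_I(\eta_0)]\le C\delta\eta/\eta_0$, as required.

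Suppose the first term of $\Theta$ is the larger. The geometric mean of the first and third bounds in (\ref{three}), with weights $1/3$ and $2/3$, gives
\[
P_I(\eta)\le C(\Theta\eta/g)^{2/3}\le(C\kappa L^2\eta)^{2/3}.
\]
If the second term is the larger, use the first and second bounds with weights $2/3$ and $1/3$:
\[
P_I(\eta)\le C\Theta\delta^{-1/3}(\eta/g)^{2/3}\le(C\kappa L\eta)^{2/3}.
\]
Each generation thus multiplies $\kappa$ by at most $CL^2$. After at most $\log L$ generations, $\kappa\le K^3$. Inserting this in (\ref{sum}) gives (\ref{neigh}).
\end{proof}

Call a level \emph{$m$-sparse} if fewer than $m$ other levels of its sector lie within $\delta$. Below, $m$ is always a fixed power of $K$, rounded to an integer. An interval of length $\delta$ holds at most $m$ sparse levels of a sector. Summing over those levels $e$, we get
\begin{equation}
\sum_{e\ \rm sparse}\frac1{|x-e+\ii y|}\le Cm\Big(\frac1y+\frac L\delta\Big)\qquad(x\in\mathbb R,\ y>0).
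\label{harm}
\end{equation}
By (\ref{neigh}), a level of $H_I^0$ fails to be sparse with probability at most $K^4/m$.

\begin{lemma}\label{sparse}
Let $I$ be the chain or one of its halves. Draw $(k,i)$ from all sectors with probability $\delta\,w_{ki}$. For every $y>0$,
\begin{equation}
\PP\big(E_i\text{ is $m$-sparse},\ |\lambda_k-E_i|>y\big)\le Cm\Big(\frac\sigma y+\frac{\sigma^2}{y^2}+\frac{L\Gamma}y\Big).
\label{tail}
\end{equation}
Moreover, $\mathcal N_k(\delta)\prec1$.
\end{lemma}

\begin{proof}
Take $z=E_i+\ii y$. By (\ref{schur}) and $|R_i(z)|\le1/y$,
\[
\sum_{k:\,|\lambda_k-E_i|>y}w_{ki}\le2\,{\rm Re}\,[1+\ii yR_i(z)]\le\frac2y\,|V_{ii}-\Sigma_i(z)| .
\]
By (\ref{inter}), $\E|\Sigma_i(z)|\le\sigma^2(y^{-1}+\E\sum_k|\lambda_k-z|^{-1})$. Sum over sparse $i$, and apply (\ref{harm}) at each $\lambda_k$. This proves (\ref{tail}).

Now take $y=m^2\max\{\delta,\Gamma\}$. Since $\sigma^2=\delta\Gamma$, the event that $E_i$ is sparse and within $y$ of $\lambda_k$ fails with probability at most $CK^4/m$. By (\ref{minami}) and (\ref{inter}), the expectation of $\mathcal N_k(\delta)$ restricted to this event is at most
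\[
\min\{1,\delta/\Gamma\}\cdot Cmy/\delta=Cm^3 .
\]
The power defining $m$ is arbitrary, so Markov's inequality gives the last claim.
\end{proof}

From here on, $I$ is the whole chain at half filling unless stated otherwise. Thus $\delta=2^{-L}$ and $G=\Gamma/\delta=\sigma^2/\delta^2$.

\begin{lemma}[Breit--Wigner envelope]\label{BW}
For a uniformly chosen $k$,
\begin{equation}
M_k^0:=\sum_i\frac1{|E_i-\lambda_k+\ii\delta|}\prec\frac1\delta,\qquad
\max_i\,w_{ki}\big[(E_i-\lambda_k)^2+\Gamma^2\big]\prec\sigma^2 .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{harm}), the sum of $M_k^0$ over $m$-sparse $\lambda_k$ is at most $CDmL/\delta$. Lemma~\ref{sparse} and Markov's inequality give the first claim. The same argument gives $\sum_{k'}|\lambda_{k'}-\lambda_k+\ii\delta|^{-1}\prec1/\delta$.

Let $b=L^2$. A union bound shows that the following event is overwhelming: all $\xi_{il}\le L^2$, all $|V_{ii}|\le L\sigma$, and every sum of $b$ consecutive $\xi_{il}$ is at least $1$. For the last condition, each sum fails with probability at most $1/b!$. As in Ref.~\cite{ESY}, interlacing and the last formula in (\ref{schur}) then give
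\[
\max_iw_{ki}\le(\lambda_{k+b}-\lambda_k)^2/\sigma^2\qquad(k\le D-b).
\]
These gaps sum to at most $2b\|\tilde H\|$, and the last $b$ levels are a negligible fraction. With $\eta=\min\{\sigma,\delta\}$, it follows that
\begin{equation}
\max_iw_{ki}\prec\min\{1,\delta^2/\sigma^2\}=\eta^2/\sigma^2 .
\label{sup}
\end{equation}
In particular, $\Gamma^2\max_iw_{ki}\prec\sigma^2$.

Put $z=\lambda_k+\ii\eta$ and $\Omega=\eta+\max_i(|V_{ii}|+|\Sigma_i(z)|)$. The first paragraph gives $\sum_{k'}|\lambda_{k'}-z|^{-1}\prec1/\eta$, so $\Omega\prec\sigma^2/\eta$ by (\ref{inter}). If $|E_i-\lambda_k|\ge2\Omega$, then
\[
w_{ki}\le\eta\,{\rm Im}\,R_i(z)\le4\eta\Omega/(E_i-\lambda_k)^2 .
\]
Otherwise, $w_{ki}(E_i-\lambda_k)^2\le4\Omega^2\max_jw_{kj}\prec\sigma^2$ by (\ref{sup}).
\end{proof}

\section{Equidistribution of the charge blocks}\label{appC}

Let $\varrho_n$ be the normalized level distribution of $H^0=H_A+H_B$ at $N_A=n$, $N_B=L/2-n$. Let $\chi_\eta$ be the uniform density on $[-\eta/2,\eta/2]$, and put $r=2^{-\log^3L}$.

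\begin{lemma}\label{equi}
The following hold uniformly for $|n-n_*|\le\sqrt L\log L$.

(a) For $\delta\le\eta\le r$, \ $\E\|\varrho_n*\chi_\eta-\varrho_n*\varphi_r\|_2^2\le K^C(r^{1/6}+\delta/\eta)$.

(b) Fix $a\ge1$. With overwhelming probability there are $\bar E$ and $v=L^{1+o(1)}$, independent of $n$, such that
\[
\varrho_n*\varphi_r(E)=[1+o(1)]\,\varphi_{\sqrt v}(E-\bar E)
\]
uniformly on $\mathcal W_a=\{|E-\bar E|\le a\sqrt v\log L\}$, and at most a fraction $K^{-a^2/4}$ of the levels of $H^0$ lie outside $\mathcal W_a$.

(c) The distance from a uniformly chosen level of $H^0$ to the set of central levels, those with $N_A=n_*$, is $\prec\delta$.
\end{lemma}

\begin{proof}
(a) The measure $\varrho_n$ is the convolution of two independent sector distributions. Let $\tilde\varrho$ be the one for $\tilde H_A$. Averaging over $u_A$ gives
\[
\E_{u_A}|\hat{\tilde\varrho}(u_A\theta)|^2\le\frac{CL}{|\theta|}\int_{-2|\theta|}^{2|\theta|}|\hat{\tilde\varrho}|^2\le CL\,(\tilde\varrho\times\tilde\varrho)\{|E-E'|\le1/|\theta|\}.
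\]
The last step uses the nonnegative Fourier transform of the triangle function $(1-|\theta||E-E'|)_+$. The sector has dimension at least $K^{-C}2^{L/2}$. By Lemma~\ref{pairs}, and monotonicity when $|\theta|>4^L$, the mean of the right side is at most $K^C(\delta^{1/2}+|\theta|^{-2/3})$. The same holds for $B$, so
\[
\E|\hat\varrho_n(\theta)|^2\le K^C(\delta+|\theta|^{-4/3}).
\]
Apply Plancherel's theorem. For $|\theta|\le r^{-1/2}$, use $|\hat\chi_\eta-\hat\varphi_r|\le Cr|\theta|$, which gives a contribution $Cr^{1/2}$. For larger $|\theta|$, use the last display and $\|\chi_\eta-\varphi_r\|_2^2\le C/\eta$.

(b) This is a local limit theorem, which we prove by exponential tilting. Work on the event that all $\|W_I\|\le\log^2L$. Let $\ell_*$ be the smallest segment length that is at least $\log^5L$, and delete all $W_I$ with $|I|>\ell_*$. By (\ref{adm}), each level moves by at most $L^22^{-\log^4L}$. Thus $\varrho_n*\varphi_r$ changes by less than any power of $1/K$. This is negligible, since the claimed Gaussian exceeds $K^{-C_a}$ on $\mathcal W_a$.

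The segments $b$ of length $\ell_*$ are now decoupled. Let $\langle\cdot\rangle$ denote the uniform average over all $2^L$ product eigenstates. Under it, $Z=(E,N_A,N_B)=\sum_bZ_b$ is a sum of independent vectors with $|Z_b|\le L^{o(1)}$. Let $\mathsf C$ be its covariance matrix, and set $\bar E=\langle E\rangle$ and $v=\mathsf C_{11}$. We have $\mathsf C_{22}=\mathsf C_{33}=L/8$ and $\mathsf C_{23}=0$. With overwhelming probability,
\begin{equation}
v=L^{1+o(1)},\qquad|\mathsf C_{12}|+|\mathsf C_{13}|\le CL^{3/4}.
\label{cov}
\end{equation}
For the first claim, ${\rm Var}\,E_b\ge4\,{\rm Cov}(E_b,N_b)^2/\ell_*$. As $\mu_b$ varies, this covariance is uniform on an interval of length at least $1/8$. Conditionally on the other variables, its modulus therefore exceeds $1/32$ with probability at least $1/2$, independently for different $b$. A Chernoff bound gives $v\ge cL/\ell_*^2$, and the upper bound is immediate.

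For the second claim, the exchange terms contribute nothing to $\mathsf C_{12}$, by spin-flip symmetry. Given the $u$'s, the $W_I$ and $\mu_I$ contribute $O(L)$ independent centered terms, each bounded or Gaussian of bounded variance. The fields contribute $\frac14\sum_{i\in A}h_i\prod_{i\in I\subseteq A}u_I$. This has mean $\frac14\sum_Ah_i$, and changing one $u_I$ changes it by at most $C\log L$. The bounded-differences inequality and (\ref{adm}) give the claim. The entry $\mathsf C_{13}$ is treated identically.

For a target $z=(E,n,L/2-n)$ in the stated range, put $\beta=\mathsf C^{-1}(z-\langle Z\rangle)$, so that $|\beta|\le L^{-1/2+o(1)}$. The joint density of $Z$ at $z$, smoothed by $\varphi_r$ in energy, is
\begin{equation}
\frac1{(2\pi)^3}\int_{\mathbb R\times[-\pi,\pi]^2}\big\langle e^{\zeta\cdot(Z-z)}\big\rangle\,e^{r^2\zeta_1^2/2}\,d\theta,\qquad\zeta=\beta+\ii\theta .
\label{inv}
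\end{equation}
For $|\theta|\le L^{-0.4}$, expanding the logarithm of each segment's factor gives
\[
\ln\langle e^{\zeta\cdot(Z-z)}\rangle=-\tfrac12\beta\cdot\mathsf C\beta-\tfrac12\theta\cdot\mathsf C\theta+O(L^{-0.2+o(1)}).
\]
This region yields the Gaussian density with covariance $\mathsf C$, times $1+o(1)$.

For $|\theta|>L^{-0.4}$, let $Y_b=\langle1-\cos\theta\cdot(Z_b-Z_b')\rangle\in[0,1]$, where $Z_b'$ is an independent copy. Tilting changes the probabilities within a segment by a factor $1+o(1)$, so
\[
|\langle e^{\zeta\cdot(Z-z)}\rangle|\le e^{-\beta\cdot\mathsf C\beta/2+o(1)}\,e^{-\sum_bY_b/4}.
\]
In $Y_b$, keep only pairs with $N_b-N_b'=1$, which have weight $L^{-o(1)}$. If $|\theta_1|\ge L^{-0.45}$, varying $\mu_b$ spreads their phase uniformly over an interval of length at least $L^{-0.45-o(1)}$. Otherwise $|\theta_2|$ or $|\theta_3|$ exceeds $L^{-0.4}/2$, and in the corresponding half the phase equals that component up to $L^{-0.45+o(1)}$. In both cases, $\E_{\mu_b}Y_b\ge L^{-0.9-o(1)}$ for every $b$ in at least one half. Independence of the $\mu_b$ gives
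\[
\E\,e^{-\sum_bY_b/4}\le\exp(-L^{0.1-o(1)}).
\]
Integrating against $e^{-r^2\theta_1^2/2}$ costs only a factor $C/r$, and this integral does not depend on $z$. By Markov's inequality, the outer part of (\ref{inv}) is negligible for all targets at once, with overwhelming probability.

By (\ref{cov}), dropping the off-diagonal entries of $\mathsf C$ changes the Gaussian density at $z$ by a factor $1+O(L^{-1/4+o(1)})$. Divide by the binomial probabilities of $N_A$ and $N_B$, and use Stirling's formula. This gives the asymptotics in (b). The bound on levels outside $\mathcal W_a$ is Bernstein's inequality for $\sum_bE_b$, multiplied by $L+1$.

(c) Let $\mathcal Z\subseteq\mathcal W_a$ be the set where $\varrho_{n_*}*\chi_\eta$ vanishes. By (a), its mean length on the event in (b) is at most $K^{C_a}(r^{1/6}+\delta/\eta)$. A level in $\mathcal W_a$ with no central level within $\eta$ is an endpoint of an interval of length $\delta/2$ contained in $\mathcal Z$. At most $2m|\mathcal Z|/\delta$ such levels are $m$-sparse. Up to a negligible term, the probability that the distance exceeds $\eta$ is therefore at most
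\[
K^{-a^2/4}+(L+1)K^4/m+2m(L+1)K^{C_a}(r^{1/6}+\delta/\eta).
\]
Choose $a$ large, then $m$, and then $\eta/\delta$ a sufficiently large power of $K$.
\end{proof}

\section{The number distribution}\label{appD}

We use an approximate symmetry. Let a unitary $U$ act only on basis vectors whose energies $E_i$ lie in an interval of length $\eta$. The law of $U\tilde HU^\dagger$ is that of $UH^0U^\dagger+V$. This is a translate of the law of $\tilde H$ by a matrix of Hilbert--Schmidt norm at most $\eta\|U-1\|_{\rm HS}$. Two isotropic Gaussians of width $\sigma$ have total variation distance at most the distance between their means divided by $\sigma$. Hence, for $0\le F\le F_{\max}$,
\begin{equation}
\E F(\{\psi_k\})\le\E F(\{U\psi_k\})+F_{\max}\,\eta\|U-1\|_{\rm HS}/\sigma .
\label{rot}
\end{equation}

\emph{Thermal side of (\ref{num}).} Let $m$ be a large power of $K$, assume $G\ge m^4$, and set $\eta=m\delta$. Divide the energy axis into bins $J$ of width $\eta$, with a uniformly random offset. Let $\Pi_J$ project onto the $m_J$ levels of $H^0$ in $J$, and let $\Pi_{Jn}$ project onto the $m_{Jn}$ of them with $N_A=n$. For nonempty bins define
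\[
F_J=\sum_{k,n}\Big|\,\|\Pi_{Jn}\psi_k\|^2-\frac{m_{Jn}}{m_J}\|\Pi_J\psi_k\|^2\Big|\le2m_J .
\]
With $\varrho=\sum_np_n^{\rm ideal}\varrho_n$, the triangle inequality gives
\begin{equation}
|d(p_n)|\le\frac1D\E\sum_JF_J+\sum_np_n^{\rm ideal}\,\E\sum_J|\varrho_n(J)-\varrho(J)| .
\label{split}
\end{equation}
For a uniformly random unit vector in the range of $\Pi_J$, the weight in $\Pi_{Jn}$ has mean $m_{Jn}/m_J$ and variance at most $m_{Jn}/m_J^2$. Apply (\ref{rot}) with $U$ Haar distributed on that range. Conditionally on $H^0$ and the offset,
\[
\E F_J\le\sqrt{Lm_J}+4m_J^{3/2}\eta/\sigma .
\]
Here $\eta/\sigma\le1/m$. The mean number of nonempty bins is at most $CL^2/\eta$, and (\ref{neigh}) gives $\E\sum_Jm_J^2\le CDLK^4m$. By Cauchy--Schwarz, the first term in (\ref{split}) is at most $CL^2K^2m^{-1/2}\to0$.

Averaging $\sum_J|\varrho_n(J)-\varrho(J)|$ over the offset gives $\|(\varrho_n-\varrho)*\chi_\eta\|_1$. For $m$ large enough, Lemma~\ref{equi}(a,b) shows that each $\varrho_n*\chi_\eta$ in its range approaches the same Gaussian in $L^1(\mathcal W_1)$, in mean. Both are probability densities, and the Gaussian mass of $\mathcal W_1$ tends to one, so the same holds in $L^1(\mathbb R)$. The remaining $n$ have total ideal weight $o(1)$. Thus the second term also tends to zero.

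\emph{Localized side of (\ref{num}).} Let $m=K^9$, assume $G\le m^{-6}$, and set $y=\delta/m$. Draw $(k,i)$ from all sectors as in Lemma~\ref{sparse}. By (\ref{neigh}), $E_i$ has a neighbor within $2y$ with probability at most $2K^{-2}$, and it fails to be sparse with probability $O(K^{-5})$. The right side of (\ref{tail}) is $O(1/m)$. Each $\lambda_k$ is within $y$ of at most one $E_i$ that has no neighbor within $2y$. Therefore
\begin{equation}
\E\big[1-\max_iw_{ki}\big]\le3K^{-2}
\label{loc}
\end{equation}
over all $2^L$ eigenstates. At half filling the bound is at most $1/K$. Each basis vector has definite $N_A$, so
\[
\sum_n|p_n-p_n^{\rm ideal}|\ge2\big(\max_iw_{ki}-\max_np_n^{\rm ideal}\big).
\]
Since $\max_np_n^{\rm ideal}=O(L^{-1/2})$, the proof of (\ref{num}) is complete.

\emph{Area law.} If $\gamma(h)>1$, the hypotheses of (\ref{loc}) hold except with probability $O(L^{-2})$ over the fields. Apart from a mean fraction $3/K$, the eigenstates then have $\max_iw_{ki}\ge1-1/K$. They are thereby matched injectively with products of eigenstates of $A$ and $B$. Let $\mathcal S_L$ be the largest mean entropy over all bonds. The Fannes--Audenaert inequality gives $\mathcal S_L\le\mathcal S_{L/2}+O(1/L)$. These errors are summable over the dyadic lengths.

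\section{Entropy of the largest charge block}\label{appE}

Since $\SvN^{n_*}$ refers to a normalized component, we first bound that component's weight from below.

\begin{lemma}\label{weight}
For a uniformly chosen eigenstate, $\min\{1,G\}\prec p_{n_*}$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of $m$-sparse levels $i$ of $H^0$ that have a central level $j(i)$ within $m\delta$. By (\ref{neigh}) and Lemma~\ref{equi}(c), the mean fraction outside $\mathcal T$ is below any prescribed $K^{-p}$ once $m$ is large enough. By sparseness, $i\mapsto j(i)$ is at most $3m^2$-to-one.

Put $\tau=m^{-2}\min\{1,\sqrt G\}$ and $\epsilon=\tau/m$. For $i\in\mathcal T$ with $j=j(i)\ne i$, consider
\[
F=\sum_k(w_{ki}+w_{kj})\,\mathbf 1\big[w_{kj}<\epsilon^2(w_{ki}+w_{kj})\big]\le2 .
\]
Rotate the coordinates $i,j$ by a real angle $\theta$, uniform on $[0,\tau]$. Suppose a unit vector in $\mathbb C^2$ has $j$ component of modulus below $\epsilon$ at $\theta_0$. At $\theta$, that modulus is at least $\sqrt{1-\epsilon^2}\,|\sin(\theta-\theta_0)|-\epsilon$. Each indicator is therefore nonzero on a set of angles of length at most $C\epsilon$. Equation~(\ref{rot}) gives
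\[
\E F\le C\epsilon/\tau+Cm\delta\tau/\sigma\le C/m .
\]
Thus a pair $(k,i)$ drawn with probability $w_{ki}/D$ satisfies $i\in\mathcal T$ and $w_{k,j(i)}\ge\epsilon^2w_{ki}$, except with probability $K^{-p}+C/m$. The case $j(i)=i$ is automatic. Outside twice that probability, such indices $i$ carry at least half of the weight of $\psi_k$. Then
\[
p_{n_*}\ge\frac{\epsilon^2}{6m^2}=\frac{\min\{1,G\}}{6m^8}.\qedhere
\]
\end{proof}

We now prove (\ref{ent}). All entropies lie in $[0,L/2]$, so events of probability $O(1/K)$ can be ignored.

\emph{Upper bound.} The entanglement of a pure state is at most the Shannon entropy of its weights in any product basis. Let $y=m\max\{\delta,\Gamma\}$. By Lemma~\ref{BW}, with constants independent of $m$,
\[
\sum_{i:\,|E_i-\lambda_k|>y}w_{ki}\prec\frac{\sigma^2M_k^0}y\prec\frac{\min\{1,G\}}m,\qquad
\#\{i:|E_i-\lambda_k|\le y\}\le2yM_k^0\prec m\max\{1,G\}.
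\]
Take $m$ large enough and use Lemma~\ref{weight}. With probability $1-O(1/K)$, the normalized central component has all but $1/L$ of its weight on at most $K^C\max\{1,G\}$ basis vectors. Its Shannon entropy is then at most $(\log G)_++C\log K+2$. Since $\log G=L-X$ and $S^*\le L/2$, this is the upper bound in (\ref{ent}).

\emph{Lower bound.} We may assume $G\ge1$. Write $i=(a,b)$, where $a,b$ label eigenstates of $A,B$ with energies $E_a,E_b$. In the central component of $\psi_k$, keep only terms for which $a$ and $b$ are both $m$-sparse as levels of $\tilde H_A$ and $\tilde H_B$. Call the normalized result $\tilde\psi$.

Because $w$ is doubly stochastic, the mean discarded weight equals the mean fraction of discarded basis vectors. By Lemma~\ref{sparse} for the halves, this is below any prescribed $K^{-p}$ once $m$ is large enough. Lemma~\ref{weight} then lets us fix $m$ so that, with probability $1-O(1/K)$, the discarded weight is at most $p_{n_*}/L^2$. By the Fannes--Audenaert inequality, the entropy changes by at most $2$.

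An interval of length $\sqrt\delta$ contains at most $2m$ retained energies $E_b$ of a given sector. Lemmas~\ref{BW} and \ref{weight} give
\begin{equation}
\max_a\sum_b|\tilde\psi_{ab}|^2\prec\sup_x\sum_{b\ \rm sparse}\frac{\sigma^2}{(x-E_b)^2+\Gamma^2}
\le Cm\Big(\frac{\sigma^2}{\Gamma^2}+\frac{\sigma^2}{\Gamma\sqrt\delta}\Big)=Cm\big(G^{-1}+2^{-L/2}\big).
\label{rows}
\end{equation}
The same holds with $a$ and $b$ exchanged.

Conjugating $V$ by a diagonal unitary preserves its law and leaves all $\lambda_k$ and $w_{ki}$ unchanged. We may therefore give the $\tilde\psi_{ab}$ independent uniform phases, without affecting the events above. For the reduced state $\rho_A$ of $\tilde\psi$,
\[
{\rm Tr}\,\rho_A^2=\sum_{a,a',b,b'}\tilde\psi_{ab}\tilde\psi^*_{a'b}\tilde\psi_{a'b'}\tilde\psi^*_{ab'} .
\]
Only terms with $a=a'$ or $b=b'$ survive the phase average. By (\ref{rows}), with probability $1-O(1/K)$,
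\[
\E_{\rm phases}{\rm Tr}\,\rho_A^2\le K^C\big(G^{-1}+2^{-L/2}\big).
\]
The inequality $S(\rho_A)\ge-\log{\rm Tr}\,\rho_A^2$ and Jensen's inequality now give
\[
S^*\ge\min\{\log G,L/2\}-C\log^2L .
\]
Both bounds apply to the whole eigenvector, with $1$ in place of $p_{n_*}$. This completes the proof of Theorem~\ref{fixed}. \hfill$\square$

\end{document}
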